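\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\allowdisplaybreaks[4]
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\cof}{\operatorname{cof}}
\newcommand{\rmd}{{\mathrm d}}
\newcommand{\Lie}{\pounds}
\newcommand{\barh}{\bar h}
\newcommand{\nn}{\nonumber}
\newcommand{\eq}[1]{(\ref{#1})}
\newcommand{\ve}{\varepsilon}
\newcommand{\cR}{\mathcal R}
\newcommand{\cI}{\mathcal I}
\newcommand{\cO}{\mathcal O}
\newcommand{\Kb}{\mathcal K_{\rm b}}
\newcommand{\bg}{{\boldsymbol\gamma}}
\newcommand{\bZ}{{\mathbf Z}}
\newcommand{\one}{{\mathbf 1}}
\newcommand{\bv}{{\mathbf v}}
\newcommand{\bk}{{\mathbf k}}
\newcommand{\hz}{{\hat 0}}
\newcommand{\ts}{\tau_{\rm s}}
\newcommand{\cs}{c_{\rm s}}
\newcommand{\FS}{{\rm FS}}
\newcommand{\head}[1]{\par\medskip\noindent\underline{#1}\par\nopagebreak\smallskip\noindent\ignorespaces}

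\begin{document}

\begin{titlepage}
\vspace*{1.5cm}
\begin{center}
{\Large\bf Causal relativistic viscoelastic fluid mechanics\\[1ex]
at finite strains}\\[1cm]
Claude. Autonomous unpublished manuscript
\end{center}
\vspace{1cm}
\begin{abstract}
A relativistic theory of viscoelastic fluids is constructed whose nonlinear
equations are symmetric hyperbolic and causal for strains of any size.
It contains shear viscosity, bulk viscosity and diffusion (or heat
conduction), and it obeys the conservation laws and the second law of
thermodynamics exactly. We show that such a theory exists for any stable and
causal equation of state on a compact range of equilibrium states, and for
any positive, state-dependent transport coefficients and relaxation times
that satisfy the strict causality inequalities of the \emph{linear} theory.
In particular, every nondegenerate, subluminal member of the linear
hyperbolic family of Fukuma and Sakatani, including the simplified
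Israel-Stewart fluid, has a nonlinear completion of this kind.
In the absence of diffusion, the result extends to the entire thermodynamic
state space for a wide class of equations of state, such as those of ideal
gases and polytropes. For conformal fluids we give the equations in closed
form and find that they are strictly causal in every state exactly when the
linear bound $\ts>2\eta/(e+P)$ holds.
\end{abstract}
\thispagestyle{empty}
\end{titlepage}

\tableofcontents
\newpage

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Viscous fluids are described at long wavelengths by the Navier-Stokes
equations, whose standard relativistic versions transmit signals with
unbounded speed. The usual cure, due to M\"uller, Israel, and Stewart
\cite{MIS}, is to let the dissipative currents relax to their Navier-Stokes
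values in a finite time. For linear perturbations around an equilibrium this
works as intended. If the relaxation times obey certain inequalities, the
perturbations are stable and stay inside light cones \cite{HL,GAH}.

Away from equilibrium the characteristic speeds depend on the dissipative
currents themselves. Conditions for nonlinear causality have been obtained
for bulk viscosity \cite{BDN}, for shear and bulk viscosity \cite{BDHNR},
and for diffusion \cite{diffusion}. Recently, Cordeiro et al.\
\cite{Cordeiro} found necessary and sufficient conditions for causality,
and sufficient conditions for strong hyperbolicity, for a large class of
theories with shear and bulk viscosity. All these conditions are
inequalities that the dissipative currents must satisfy at each point, and
simulations of heavy-ion collisions do violate them \cite{Plumberg}. One
would rather have a theory in which there is nothing of this kind to check.
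Gavassino \cite{Gavassino} constructed such a theory, with an exact second
law, for polytropes whose only dissipation is bulk viscosity. Among other
approaches, the first-order theories of \cite{BDNK} are nonlinearly causal
but satisfy the second law only within the derivative expansion.
Divergence-type theories \cite{GL} can be made causal by deriving them from
a distribution function \cite{RN}, to which their constitutive functions are
then tied.

Rheology offers another starting point. Following Eckart \cite{Eckart}, one
regards a viscous fluid as an elastic body whose intrinsic metric relaxes.
Fukuma and Sakatani \cite{FS} developed this idea covariantly for small
strains. They showed that their model reduces to Navier-Stokes fluid
mechanics at long times, and that for a family of parameters the linear
perturbations around a hydrostatic equilibrium obey symmetric hyperbolic
equations. On this basis they proposed the model as a causal completion of
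Navier-Stokes fluid mechanics. A variational theory with finite strains was
given by Peshkov et al.\ \cite{Peshkov}, who left its symmetric
hyperbolicity unproved. Symmetric hyperbolic formulations are known for
nonrelativistic Maxwell fluids \cite{Boyaval}, and for relativistic elastic
bodies without relaxation, either near an unstrained state \cite{BS} or
under convexity and acoustic hypotheses \cite{LeFloch}.

In the present paper we construct the causal completion at the nonlinear
level. We prove that, on any compact range of equilibrium states, the strict
causality inequalities of the linear theory are sufficient for the existence
of a nonlinear theory that has the prescribed equation of state and
transport coefficients, obeys the second law exactly, and is symmetric
hyperbolic and causal for \emph{all} values of the strains. Shear viscosity,
bulk viscosity and diffusion are treated together. Compactness can be
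replaced by an explicit condition on the equation of state. Without
diffusion this condition holds on the entire state space for ideal gases,
polytropes and conformal fluids. Thus the linear result of \cite{FS} is
extended to arbitrary states, and the unconditional causality of
\cite{Gavassino} is extended to shear viscosity, diffusion and general
equations of state.

The plan of the paper is the following. In Sec.\ \ref{sec:model} we define
finite strains and write down the equations of motion. In Sec.\
\ref{sec:limits} we take the small strain and long time limits and make
contact with \cite{FS}. In Sec.\ \ref{sec:hyp} we derive two algebraic
conditions on the free energy that guarantee symmetric hyperbolicity and
causality. In Sec.\ \ref{sec:completion} we construct free energies that
satisfy them for all strains, and obtain the main result (Result 3).
Materials without diffusion, including conformal fluids, are treated in
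Sec.\ \ref{sec:nodiff}. We discuss the scope of the results in Sec.\
\ref{sec:conclusion}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Viscoelastic mechanics at finite strains}
\label{sec:model}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

In this section we set up the theory. The reversible dynamics is derived
from a free energy, as in relativistic elasticity \cite{BS,Peshkov}, and
diffusion is described by a one-form, as in Carter's theory of conduction
\cite{Carter}. The relaxing variables are scalars attached to the material
particles, as in \cite{Boyaval}.

\subsection{Definitions}

\head{\bf Thermodynamic variables}
The spacetime is time oriented and has dimension $D+1$ with $D\ge2$ and
signature $(-,+,\cdots,+)$. For a velocity field $u^\mu$ we write
$h_{\mu\nu}=g_{\mu\nu}+u_\mu u_\nu$, $K_{\mu\nu}=\frac12\Lie_u h_{\mu\nu}$
and $a_\mu=u^\nu\nabla_\nu u_\mu$. A dot stands for $u^\mu\partial_\mu$, and
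$\langle\mu\nu\rangle$ for the spatial, symmetric, traceless part. We do not
assume that $u^\mu$ is hypersurface orthogonal. All constitutive functions
are taken to be smooth.

In the presence of diffusion, one has to decide which combination $\rho$ of
the entropy density $s$ and the number density $n$ is carried by $u^\mu$.
We denote the other density by $q$ and its conjugate by $m$, and treat the
following two choices together:
\begin{center}
\begin{tabular}{|l||c|c|c|c|}\hline
 & $\rho$ & $q$ & $m$ & $(c_1,c_2)$\\ \hline\hline
Landau-Lifshitz type & $s+\alpha n$ & $n$ & $\mu-\alpha T$ & $(1,0)$\\ \hline
Eckart type & $n$ & $s$ & $T$ & $(0,1)$\\ \hline
\end{tabular}
\end{center}
Here $\alpha$ is a constant, and $c_1$, $c_2$ are the coefficients of $s$ in
$\rho$ and $q$. The equation of state is given by the free energy
$F(\rho,m)=e-mq$ on an open set $\Omega\subset\{\rho>0\}$. With subscripts
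denoting partial derivatives, we have $q=-F_m$, $P=\rho F_\rho-F$ and
$T=c_1F_\rho+c_2m$. We further introduce
\begin{align}
 w\equiv\rho F_\rho-mF_m\,,\quad \chi\equiv-F_{mm}\,,\quad
 \vartheta\equiv\frac{\rho F_{\rho m}-F_m}{\chi}\,,\quad
 \cs^2\equiv\frac{\rho^2F_{\rho\rho}+\chi\vartheta^2}{w}\,.
\label{thermo}
\end{align}
Note that $w=e+P$. At fixed $q/\rho$ one has
$\rho\,\rmd m/\rmd\rho=\vartheta$, so that $\cs^2=\rmd P/\rmd e$ is the
squared adiabatic sound speed. We call a function $F(\rho,m)$
\emph{regular} if
\begin{align}
 w>0\,,\qquad F_{\rho\rho}>0\,,\qquad \chi>0\,,\qquad \cs^2<1\,.
\label{regular}
\end{align}
These express thermodynamic stability and the causality of the perfect
fluid. We always assume that the equation of state is regular, with $T>0$.

\head{\bf Definition of finite strains}
The basic fields $\Phi=(f,z)$ are $D+1$ closed one-forms $f^A_\mu$
$(A=0,1,\dots,D)$ and a set of scalars
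\begin{align}
 z=(\barh_{ab}\,,\ b_a\,,\ \ln\bar\rho_r)\qquad(a,b=1,\dots,D;\ r=1,\dots,M)\,,
\end{align}
where $M\ge0$ is arbitrary. Locally $f^a=\rmd X^a$, and the $X^a$ label the
material particles. The symmetric matrices $\barh_{ab}$ and
$h^{ab}\equiv g^{\mu\nu}f^a_\mu f^b_\nu$ are required to be positive
definite. The velocity is the future unit vector with $u^\mu f^a_\mu=0$.
We then \emph{define} $\rho$, $m$ and the strains
$E=(\ve_{\mu\nu},\ve_\mu,y_r)$ by
\begin{align}
 \barh_{\mu\nu}&\equiv\barh_{ab}f^a_\mu f^b_\nu
   =\rho^{2/D}\,[\exp(-2\ve)]_{\mu\nu}
   &&(\ve_{\mu\nu}=\ve_{\langle\mu\nu\rangle})\,,\label{strain1}\\
 \Theta_\mu&\equiv f^0_\mu+b_af^a_\mu=-m\,u_\mu+\ve_\mu
   &&(\ve_\mu u^\mu=0)\,,\label{strain2}\\
 y_r&\equiv\ln(\bar\rho_r/\rho)\,.\label{strain3}
\end{align}
The exponential is taken in the space orthogonal to $u^\mu$, and $\ve$
without indices always means the tensor strain. Thus $\barh_{\mu\nu}$ is the
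intrinsic metric, scaled so that its volume element measures $\rho$.

At fixed $f$, the quantities $u^\mu$ and $m=u^\mu f^0_\mu$ do not depend on
$z$, and the map $z\mapsto(\rho,E)$ is a diffeomorphism. The state space
$\cO$ consists of all $\Phi$ with $(\rho,m)\in\Omega$. No restriction is
placed on $E$.

\subsection{Entropy production rate}

A material is specified by a free energy $L(\rho,m,E)$, defined for all $E$
and invariant under ${\rm O}(D)$, with $L(\rho,m,0)=F(\rho,m)$. We require
the following:
\begin{itemize}
\item[(T)] The temperature $T\equiv c_1L_\rho+c_2m$ is positive,
 $E\cdot L_E>0$ for $E\ne0$, and $L_{EE}$ is positive definite at $E=0$.
\end{itemize}
Regarding $L$ as a function of $(f,z)$, we set
\begin{align}
 \pi^\mu_A\equiv\frac{\partial L}{\partial f^A_\mu}\,,\qquad
 T^\mu{}_\nu\equiv\pi^\mu_Af^A_\nu-L\,\delta^\mu_\nu\,,\qquad
 q^\mu\equiv-\pi^\mu_0\,.
\end{align}
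The Lorentz invariance of $L$ makes $T^{\mu\nu}$ symmetric. Since
$T^\mu{}_\nu u^\nu=-Lu^\mu-mq^\mu$, the currents take the form
\begin{align}
 q^\mu&=q\,u^\mu+j^\mu\,,\qquad q=-L_m\,,\qquad j^\mu=-\partial L/\partial\ve_\mu\,,\\
 T^{\mu\nu}&=(L+mq)\,u^\mu u^\nu+m\,(u^\mu j^\nu+j^\mu u^\nu)+\tau^{\mu\nu}\,,
\label{Tmunu}
\end{align}
with $\tau^{\mu\nu}$ spatial. From $\rmd f^A=0$ we obtain the identity
\begin{align}
 \nabla_\mu T^\mu{}_\nu=(\nabla_\mu\pi^\mu_A)\,f^A_\nu
  -\frac{\partial L}{\partial z}\cdot\partial_\nu z\,.
\label{identity}
\end{align}

Irreversible processes are described by the evolution of $z$. We write
$[\,\cdot\,]_{\rm irr}$ for the rate of change that $\dot z$ induces at
fixed $f$. Because $z\mapsto(\rho,E)$ is a diffeomorphism, an equation
$\dot z=\mathcal S(\Phi)$ is uniquely defined by
\begin{align}
 [\dot E]_{\rm irr}=-\cR\,,\qquad[\dot\rho]_{\rm irr}=c_1\Sigma\,,\qquad
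 \Sigma\equiv\frac1T\,L_E\cdot\cR\,.
\label{relax}
\end{align}
Here $\cR(\rho,m,E)=(\cR_{\mu\nu},\cR_\mu,\cR_r)$ is any
${\rm O}(D)$-covariant function that vanishes at $E=0$ and satisfies
$L_E\cdot\cR>0$ for $E\neq0$.

The current $\rho u^\mu$ is $\sqrt{\det\barh_{ab}}$ times the dual of the
closed form $f^1\wedge\cdots\wedge f^D$, so that
$\nabla_\mu(\rho u^\mu)=c_1\Sigma$. Moreover
$(\partial L/\partial z)\cdot\dot z=c_1L_\rho\Sigma-T\Sigma=-c_2m\Sigma$,
and Eq.\ \eq{identity} gives
\begin{align}
 u^\nu\nabla_\mu T^\mu{}_\nu=-m\,(\nabla_\mu q^\mu-c_2\Sigma)\,.
\label{energy}
\end{align}
Energy conservation thus follows once we impose $\nabla_\mu q^\mu=c_2\Sigma$.
We identify $(n^\mu,s^\mu)$ with $(q^\mu,\rho u^\mu-\alpha q^\mu)$ for the
Landau-Lifshitz type, and with $(\rho u^\mu,q^\mu)$ for the Eckart type. In
both cases we obtain, without approximation,
\begin{align}
 \nabla_\mu n^\mu=0\,,\qquad\nabla_\mu s^\mu=\Sigma\ge0\,,
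\end{align}
and $\Sigma$ vanishes only at $E=0$.

\subsection{Fundamental equations}

By using $\Lie_uf^a=0$ and $\Lie_uf^0=\rmd m$, the dynamics can be
summarized as follows:

\head{(A) balance laws:}
\begin{align}
 \nabla_\mu T^{\mu\nu}=0\,,\qquad\nabla_\mu q^\mu=c_2\Sigma\,.
\label{A}
\end{align}

\head{(B) rheology equations:}
\begin{align}
 \Lie_u\barh_{\mu\nu}&=\frac{\rmd}{\rmd\ell}\Big[(\rho+\ell c_1\Sigma)^{2/D}
   \exp(-2\ve+2\ell\,\cR)\Big]_{\mu\nu}\Big|_{\ell=0}\,,\label{B1}\\
 \Lie_u\ve_\mu&=h_\mu^{~\nu}\partial_\nu m+m\,a_\mu-\cR_\mu\,,\label{B2}\\
 \dot y_r&=\tr K-\cR_r\,.\label{B3}
\end{align}
In Eq.\ \eq{B1}, $\cR$ means its tensor part. These equations close on the
physical variables $(u^\mu,\rho,m,E)$, whose number for $M=2$ is the same as
in \cite{FS}. The one-forms $f^A$ are auxiliary, and can be reconstructed
from any solution (see Appendix \ref{app:ivp}). If relaxation is neglected,
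Eq.\ \eq{B1} becomes $\Lie_u\barh_{\mu\nu}=0$, so that the material is
elastic at short times.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Small strain and fluid limits}
\label{sec:limits}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

In this section we identify the linear theory contained in Eqs.\
\eq{A}--\eq{B3}, and compare it with the model of \cite{FS} and with
Navier-Stokes fluids.

\subsection{Linear perturbations around a hydrostatic equilibrium}
\label{sec:linear}

By isotropy, $L$ and $\cR$ have the expansions
\begin{align}
 L&=F+G\,\ve_{\mu\nu}\ve^{\mu\nu}+\tfrac12\lambda\,\ve_\mu\ve^\mu
   +\tfrac12\,y^{\sf T}\bg\,y+O(E^3)\,,\label{Lquad}\\
 \cR&=\big(\ve_{\mu\nu}/\ts\,,\ \ve_\mu/\tau_\sigma\,,\ \bg^{-1}\bZ\,y\big)+O(E^2)\,.
\label{Rlin}
\end{align}
We refer to $(G,\lambda,\bg,\ts,\tau_\sigma,\bZ)$ as the \emph{linear
coefficients}. They are functions on $\Omega$. We take $G$, $\lambda$, $\ts$
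and $\tau_\sigma$ to be positive, and the symmetric matrices $\bg$ and
$\bZ+\bZ^{\sf T}$ to be positive definite. We also write
$\one=(1,\dots,1)^{\sf T}$ and $\Kb\equiv\one^{\sf T}\bg\,\one$.

Under a spatial deformation $\delta f^A_i=f^A_jY_{ji}$ in the rest frame, we
have $\delta L=(\tau_{ij}+L\delta_{ij})Y_{ji}$, with
$\delta\rho=\rho\tr Y$, $\delta y=-\one\tr Y$,
$\delta\ve_{ij}=-Y_{\langle ij\rangle}+O(E)$ and $\delta\ve_i=O(E)$. Hence,
to first order in the strains,
\begin{align}
 \tau^{\mu\nu}=(P-\one^{\sf T}\bg\,y)\,h^{\mu\nu}-2G\,\ve^{\mu\nu}\,,\qquad
 j^\mu=-\lambda\,\ve^\mu\,,
\label{lin1}
\end{align}
and the rheology equations linearize to
\begin{align}
 \Lie_u\ve_{\mu\nu}=K_{\langle\mu\nu\rangle}-\frac{\ve_{\mu\nu}}{\ts}\,,\quad
 \Lie_u\ve_\mu=h_\mu^{~\nu}\partial_\nu m+ma_\mu-\frac{\ve_\mu}{\tau_\sigma}\,,\quad
 \dot y=\one\tr K-\bg^{-1}\bZ\,y\,.
\label{lin2}
\end{align}
For $M=1$ these are the Israel-Stewart equations without viscous-heat
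couplings. They are written in the Eckart frame for the Eckart type. For the
Landau-Lifshitz type they are in the Landau-Lifshitz frame at equilibria
with $\mu/T=\alpha$, where $m=0$. As usual \cite{HL}, perturbations around
a fluid at rest in Minkowski spacetime have a quadratic energy,
\begin{align}
 \int\rmd^Dx\,\Big[\tfrac12F_{\rho\rho}\delta\rho^2+\tfrac12\chi\,\delta m^2
 +\tfrac12w\,\delta u_i\delta u_i-m\lambda\,\ve_i\delta u_i
 +G\ve_{ij}\ve_{ij}+\tfrac12\lambda\ve_i\ve_i+\tfrac12y^{\sf T}\bg y\Big]\,,
\label{linenergy}
\end{align}
which decreases at the rate
$\int\rmd^Dx\,[2G\ve_{ij}\ve_{ij}/\ts+\lambda\ve_i\ve_i/\tau_\sigma+y^{\sf T}\bZ y]$.
It is positive definite exactly when $\lambda m^2<w$, and the equilibrium is
then linearly stable.

We now turn to the hyperbolic family of \cite{FS}, which in the notation of
that paper is the case $\eta_3=\sigma_3=\zeta_6=0$. We call a member
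\emph{nondegenerate} if $\mathcal G$, $\mathcal H$ and $\mathcal K$ are
nonzero, $\lambda_1$, $\lambda_2$, $\eta_1$ and $\sigma_1$ are positive, and
$\bg_\FS$ and ${\boldsymbol\zeta}_{\rm s}$ are positive definite. We take
the Landau-Lifshitz type with $M=2$ and with $\alpha$ equal to the
background value of $\mu/T$, so that $\delta m=T\,\delta(\mu/T)$. We choose
an invertible matrix $S$ such that
$S\one=\mathcal K\,\bg_\FS^{-1}(1,-a)^{\sf T}$, and set
\begin{gather}
 \ve^\FS_{\langle\mu\nu\rangle}=\frac{\mathcal G}{\lambda_1}\,\ve_{\mu\nu}\,,\qquad
 \ve^\FS_\mu=\frac{\mathcal H}{\lambda_2}\,\ve_\mu\,,\qquad
 \begin{pmatrix}\tr\ve^\FS\\ \theta^\FS\end{pmatrix}=S\,y\,,\nn\\
 G=\frac{\mathcal G^2}{\lambda_1}\,,\quad\lambda=\frac{\mathcal H^2}{\lambda_2}\,,\quad
 \bg=S^{\sf T}\bg_\FS S\,,\quad
 \bZ=T\,S^{\sf T}\begin{pmatrix}\zeta_1&\zeta_2+\mathcal K'\\
   \zeta_2-\mathcal K'&\zeta_3\end{pmatrix}S\,,
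\label{dictionary}
\end{gather}
with the same $\ts$ and $\tau_\sigma$. Then Eqs.\ \eq{lin1} and \eq{lin2}
are precisely the linearized constitutive and rheology equations of
\cite{FS}.

\subsection{Long time limit}

At the leading order of the derivative expansion, the left-hand sides in
Eq.\ \eq{lin2} can be dropped. We solve for the strains, eliminate $a_\mu$
with the Euler equation $wa_\mu=-h_\mu^{~\nu}\partial_\nu P$, and pass to
the Landau-Lifshitz frame. For both types we obtain a Navier-Stokes fluid
with
\begin{align}
 \eta=G\ts\,,\qquad\zeta=\one^{\sf T}\bg\,\bZ^{-1}\bg\,\one\,,\qquad
 \sigma=\lambda\tau_\sigma\,\frac{\rho^2T^3}{w^2}\,,
\label{NS}
\end{align}
where $\sigma$ is defined by the diffusion current
$\nu_\mu=-\sigma h_\mu^{~\nu}\partial_\nu(\mu/T)$. For given $G$, $\lambda$
and $\bg$ (with $M\geq1$), any positive functions $\eta$, $\zeta$ and
$\sigma$ can be obtained by adjusting the relaxation times. As in \cite{FS},
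this limit is formal. It is not used in the proofs below.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Hyperbolicity and causality}
\label{sec:hyp}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

In this section we reduce the hyperbolicity and causality of the full
equations to two conditions on $L$, and evaluate them at vanishing strain.
We use the rest frame formed by $u^\mu$ (index $\hz$) and the orthonormal
one-forms $(h^{-1/2})_{ia}f^a$ (index $i$), where $h$ is the matrix
$h^{ab}$. The components of a covector $\xi$ are written as $(\omega,\bk)$
with $\omega=u^\mu\xi_\mu$.

\subsection{Conditions on the free energy}
\label{sec:conditions}

We introduce the Hessian at fixed $z$ and its rank-one part:
\begin{align}
 H^{\mu\nu}_{AB}\equiv\frac{\partial^2L}{\partial f^A_\mu\,\partial f^B_\nu}\,,\qquad
 Q(\xi,v)\equiv H^{\mu\nu}_{AB}\,\xi_\mu\xi_\nu v^Av^B
 =\frac{\rmd^2}{\rmd\ell^2}L(f+\ell\,v\,\xi,z)\Big|_{\ell=0}\,.
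\end{align}
By a \emph{null form} we mean a linear combination of the $2\times2$ minors
of a matrix $Y^A_i$, that is, a form $N^{ij}_{AB}Y^A_iY^B_j$ with $N$
antisymmetric in each pair of indices. The conditions are:
\begin{itemize}
\item[(C)] $Q(\xi,v)<0$ for every nonzero timelike or null $\xi$ and every
 $v\ne0$.
\item[(S)] $H^{ij}_{AB}Y^A_iY^B_j$ becomes positive definite after a null
 form is added.
\end{itemize}
They strengthen Christodoulou's conditions of regular hyperbolicity
\cite{Christodoulou}. We call $L$ \emph{admissible} if (T), (C) and (S) hold
on the whole of $\cO$.

We will use two elementary properties. First, a constant linear change of
the $f^a$, or a shift of $f^0$ by a constant combination of the $f^a$, can
be absorbed in $(\barh_{ab},b_a)$ and does not affect the conditions. To
test them at a point we may therefore set
\begin{align}
 \barh_{ab}=\delta_{ab}\,,\qquad b_a=0\,,\qquad
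 f^a_i=\rho^{1/D}[\exp(-\ve)]_{ai}\,,\qquad f^0_\mu=(m,\ve_i)\,.
\label{standard}
\end{align}
Second, by the chain rule, $H$ is then linear in the first and second
derivatives of $L$ with respect to $(\rho,m,E)$, with coefficients that are
smooth in $(\rho,m,E)$. Conditions (C) and (S) are thus open and convex
conditions on these derivatives.

\subsection{Symmetric hyperbolic form}
\label{sec:symm}

We follow the method of Beig and Schmidt \cite{BS} for elastic bodies, with
a modification that takes care of the gradients of $z$. At each state, the
null forms allowed by (S) make up a nonempty convex set, and each of them is
also allowed at nearby states. A partition of unity then gives a smooth
choice $N(\Phi)$. We set $\tilde H=H+N$, where $N$ has only spatial
components.

Let $\hat e_a^\mu$ be the spatial vectors dual to $f^a_\mu$. By Eqs.\
\eq{identity} and \eq{energy}, the balance laws \eq{A} are equivalent to
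\begin{align}
 \nabla_\mu\pi^\mu_0=-c_2\Sigma\,,\qquad
 \nabla_\mu\pi^\mu_a=\hat e^\nu_a\Big(\frac{\partial L}{\partial z}\cdot\partial_\nu z
 +c_2\Sigma f^0_\nu\Big)\,.
\end{align}
We expand the left-hand sides, replace $\dot z$ by $\mathcal S$, and add
$N^{\mu\nu}_{AB}\nabla_\mu f^B_\nu$, which vanishes for closed $f^B$.
Suppressing the indices $A$ and $B$, we arrive at the system
\begin{align}
 \tilde H^{\mu\nu}\nabla_\mu f_\nu+\mathcal C^i\cdot\partial_iz=\mathcal B\,,\qquad
 \nabla_\hz f_j-\nabla_jf_\hz=0\,,\qquad\partial_\hz z=\mathcal S\,,
\label{system}
\end{align}
where $\mathcal C^i$, $\mathcal B$ and $\mathcal S$ depend on $\Phi$ but not
on its derivatives. Here $\nabla_\hz f_j$ and the like are frame components
of the tensor $\nabla f$. The second equation reads $i_u\rmd f^A=0$ and
implies $\Lie_u\rmd f^A=0$. Thus, if $f^A$ is closed on the initial
hypersurface it is closed everywhere, and the system \eq{system} is then
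equivalent to the original one.

Since $\tilde H^{ij}_{AB}$ is positive definite, we can define $J_j$ by
$\tilde H^{ij}J_j=\mathcal C^i$. In terms of
\begin{align}
 \mathsf a_\lambda\equiv\nabla_\lambda f_\hz\,,\qquad
 \mathsf b_{\lambda j}\equiv\nabla_\lambda f_j+J_j\cdot\partial_\lambda z\,,
\end{align}
the system \eq{system} is equivalent to
\begin{align}
 -H^{\hz\hz}\mathsf a_\hz-(H^{i\hz}+H^{\hz i})\,\mathsf a_i
  -\tilde H^{ij}\mathsf b_{ij}&=-\mathcal B\,,\label{s1}\\
 \tilde H^{ij}\,(\mathsf b_{\hz j}-\mathsf a_j)&=\mathcal C^i\cdot\mathcal S\,,\label{s2}\\
 \partial_\hz z&=\mathcal S\,.\label{s3}
\end{align}
Let $\mathsf P$ be the invertible map
$\delta\Phi\mapsto(\mathsf a,\mathsf b_j,\delta z)
\equiv(\delta f_\hz,\,\delta f_j+J_j\cdot\delta z,\,\delta z)$. Multiplying
Eqs.\ \eq{s1}--\eq{s3} by $\mathsf P^{\sf T}$, we obtain a system
$\mathcal A^\lambda(\Phi)\nabla_\lambda\Phi=\mathcal F(\Phi)$. The matrices
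$\mathcal A^\lambda$ are symmetric because
$\tilde H^{\mu\nu}_{AB}=\tilde H^{\nu\mu}_{BA}$, and
\begin{align}
 \delta\Phi^{\sf T}\xi_\lambda\mathcal A^\lambda\,\delta\Phi
 =\omega\,\big(-\mathsf aH^{\hz\hz}\mathsf a+\mathsf b_i\tilde H^{ij}\mathsf b_j
  +|\delta z|^2\big)
 -2k_i\,\big(\mathsf aH^{i\hz}\mathsf a+\mathsf a\tilde H^{ij}\mathsf b_j\big)\,.
\end{align}
By (C) and (S), this is positive definite for $\bk=0$ and $\omega>0$.

For any $\xi$ with $\omega\ne0$, a vector in the kernel of
$\xi_\lambda\mathcal A^\lambda$ has $\delta z=0$ by Eq.\ \eq{s3} and
$\mathsf b_j=k_j\mathsf a/\omega$ by Eq.\ \eq{s2}. Equation \eq{s1} then
gives
\begin{align}
 H^{\mu\nu}_{AB}\,\xi_\mu\xi_\nu\,\mathsf a^B=0\,.
\label{char}
\end{align}
This is the characteristic equation for the propagating modes. By (C) it has
no nonzero solution in the cone $\omega\ge|\bk|$, $\omega>0$. Since the cone
is connected, $\xi_\lambda\mathcal A^\lambda$ is positive definite
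throughout it. The standard energy estimate for the difference of two
solutions then shows that data influence only their causal future. We have
thus obtained the following:

\head{\bf Result 1}
If $L$ is admissible, then for any $\cR$ the fundamental equations are
equivalent to a first-order system that is symmetric hyperbolic on the whole
of $\cO$ with respect to every spacelike foliation, with an initial
constraint that is preserved in time. All characteristic speeds are real and
less than the speed of light.
\medskip

Local well-posedness and a continuation criterion are derived from this in
Appendix \ref{app:ivp}.

\subsection{Conditions at vanishing strain}
\label{sec:zero}

We first compute $Q$ for a function of $(\rho,m)$ alone, at an arbitrary
strain. For a form we write $|\cdot|^2$ for its Lorentzian squared norm. With
the choice \eq{standard} we have $\rho^2=|f^1\wedge\cdots\wedge f^D|^2$ and
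$\rho m=\det(f^A_\mu)$. Along the line $f+\ell\,v\,\xi$, every exterior
product of the $f^A$ is affine in $\ell$, with a slope of the form
$\xi\wedge\beta$.

We put $v^a=f^a_i{\rm v}_i$, $\bv=({\rm v}_i)$, and denote derivatives at
$\ell=0$ by primes. Along the line, the dual of
$f^1\wedge\cdots\wedge f^D$ is the vector
$\rho\,(1+\ell\,\bv\cdot\bk,\,-\ell\,\omega\bv)$, and $(\rho m)''=0$. Hence
\begin{align}
 \rho'&=\rho\,\bv\cdot\bk\,,&\rho''&=-\rho\,\omega^2\bv^2\,,&
 u_i'&=-\omega{\rm v}_i\,,\nn\\
 m'&=\omega\,(v^0-\ve_i{\rm v}_i)\,,& m''&=m\,\omega^2\bv^2-2m'\,\bv\cdot\bk\,.
\end{align}
The chain rule and the definitions \eq{thermo} now give
\begin{align}
 F''=w\,\big[\cs^2(\bv\cdot\bk)^2-\omega^2\bv^2\big]
 -\chi\,(m'-\vartheta\,\bv\cdot\bk)^2\,.
\label{Fpp}
\end{align}
For $|\omega|\geq|\bk|$ and $\omega\neq0$, this is negative unless $\bv=0$
and $v^0=0$. Thus \emph{every regular function of $(\rho,m)$ satisfies} (C)
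\emph{at all strains}.

We now set $E=0$. Then $\ve'_{ij}=-{\rm v}_{\langle i}k_{j\rangle}$,
$\ve_i'=v^0k_i-m\omega{\rm v}_i$ and $y'=-\one\,\bv\cdot\bk$, so that Eq.\
\eq{Lquad} gives
\begin{align}
 Q={}&(G\bk^2-w\omega^2)\,\bv^2
 +\Big(w\cs^2+\Kb+\frac{D-2}{D}G\Big)(\bv\cdot\bk)^2\nn\\
 &+\lambda\,|v^0\bk-m\omega\bv|^2-\chi\,(\omega v^0-\vartheta\,\bv\cdot\bk)^2\,.
\label{Q0}
\end{align}
For a spatial variation $\delta f^a_i=f^a_jY_{ji}$, $\delta f^0_i=Y^0_i$,
both the second variation of $\rho$ and $\tr Y^2-(\tr Y)^2$ are null forms.
Up to a null form, the second variation of $L$ is therefore
\begin{align}
 G\,Y_{ij}Y_{ij}+\Big(\rho^2F_{\rho\rho}+\Kb+\frac{D-2}{D}G\Big)(\tr Y)^2
 +\lambda\,Y^0_iY^0_i\,.
\end{align}
Hence (S) always holds at $E=0$.

In particular, $Q>0$ at $\omega=0$ when $\bk$ and $v$ are nonzero. As $Q$ is
quadratic in $\omega$, its negativity at $\omega=\pm|\bk|$ implies its
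negativity for $|\omega|\ge|\bk|$, and also that of its leading coefficient.
It thus suffices to test (C) at $\omega=|\bk|=1$. There the transverse part
of $Q$ is $(G+\lambda m^2-w)\bv_\perp^2$. With
$\phi\equiv v^0-\vartheta{\rm v}_\parallel$, the longitudinal part is
\begin{align}
 -\Delta\,{\rm v}_\parallel^2-\chi\phi^2
 +\lambda\big(\phi-(m-\vartheta){\rm v}_\parallel\big)^2\,,\qquad
 \Delta\equiv w(1-\cs^2)-\Kb-\frac{2(D-1)}{D}G\,.
\end{align}
By the Cauchy-Schwarz inequality we conclude that (C) holds at $E=0$ if and
only if
\begin{align}
 G+\lambda m^2<w\,,\qquad\Delta>0\,,\qquad
 \lambda\Big[\frac1\chi+\frac{(m-\vartheta)^2}{\Delta}\Big]<1\,.
\label{lincausal}
\end{align}

These are the conditions for the linear theory to be stable and strictly
causal. Indeed, $Q$ is negative definite at $\bk=0$ exactly when
$\lambda m^2<w$, that is, when the energy \eq{linenergy} is positive. Given
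this, (C) says that Eq.\ \eq{char} has no root with speed $c\geq1$. For
$m=0$, the roots are $c^2=G/w$ and the solutions of
\begin{align}
 \Big(c^2-1+\frac\Delta w\Big)\Big(c^2-\frac\lambda\chi\Big)
 =\frac{\lambda\vartheta^2}{w}\,.
\end{align}
They agree with the speeds $c_{\rm shear}$ and $v_\pm$ of \cite{FS}, in
whose notation $1/\chi=T{\bf A}_3$ and $\vartheta=T(w{\bf A}_2+n{\bf A}_3)$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Causal completion}
\label{sec:completion}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

In this section we construct admissible free energies. We first give an
explicit family, and then deform it near $E=0$ so that the linear
coefficients take prescribed values.

\subsection{Materials that are causal for all strains}
\label{sec:explicit}

We fix $p$ with $1/2<p\le1$, set $\Gamma\equiv2p(D-1)/D<2$, and consider
\begin{align}
 L_0&=F+\kappa_1\rho^\Gamma\Big[\Big(\frac{\tr\exp(2\ve)}{D}\Big)^{p}-1\Big]
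 +\kappa_2\rho^\Gamma\sum_{r=1}^MW(y_r)+\frac{\kappa_3}{2}\,\ve_\mu\ve^\mu\,,
\label{L0}\\
 W(y)&\equiv\frac\Gamma2\,{\rm e}^{(\Gamma-2)y}
 +\Big(1-\frac\Gamma2\Big){\rm e}^{\Gamma y}-1\,,
\end{align}
with positive constants $\kappa_1$, $\kappa_2$ and $\kappa_3$. Its moduli
are
\begin{align}
 G=\frac{\Gamma\kappa_1\rho^\Gamma}{D-1}\,,\qquad
 \gamma_{rs}=\Gamma(2-\Gamma)\,\kappa_2\rho^\Gamma\delta_{rs}\,,\qquad
 \lambda=\kappa_3\,.
\label{moduli}
\end{align}
Each strain-dependent term increases strictly along rays from the origin.
For the first this follows from the convexity of $\tr\exp(2\ve)$ and
$\tr\ve=0$, and for the second from $y\,\rmd W/\rmd y>0$ for $y\neq0$. The
terms are non-negative, so that $(L_0)_\rho\ge F_\rho$. Hence (T) holds.

The point of the form \eq{L0} is that it can be rewritten in terms of norms
of exterior products. With the choice \eq{standard}, we define
\begin{align}
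 \cI\equiv\frac1D\sum_a\big|f^1\wedge\cdots\wedge\widehat{f^a}\wedge\cdots\wedge f^D\big|^2
 =\rho^{2(D-1)/D}\,\frac{\tr\exp(2\ve)}{D}\,,
\end{align}
where the hat marks an omitted factor. Using also
$|\Theta|^2=\ve_\mu\ve^\mu-m^2$, we find
\begin{align}
 L_0&=F_0+\kappa_1\cI^p
 +\kappa_2\sum_r\Big[\frac\Gamma2\,\bar\rho_r^{\,\Gamma-2}\rho^2
 +\Big(1-\frac\Gamma2\Big)\bar\rho_r^{\,\Gamma}\Big]
 +\frac{\kappa_3}{2}\,|\Theta|^2\,,\label{split}\\
 F_0&\equiv F-(\kappa_1+M\kappa_2)\,\rho^\Gamma+\frac{\kappa_3}{2}\,m^2\,.
\label{F0}
\end{align}
We assume that $F_0$ is regular, and check the two remaining conditions term
by term.\footnote{%
Concave functions of such norms were used by Wong \cite{Wong} to prove the
dominant energy condition for Lagrangian theories of maps. Convexity in the
minors is Ball's polyconvexity \cite{Ball}; see \cite{LeFloch} for its
relativistic version.}

\head{Condition (C):}
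If $\xi$ is timelike, any form $\xi\wedge\beta$ has non-positive squared
norm. Indeed, $\beta$ can be taken orthogonal to $\xi$, and then
$|\xi\wedge\beta|^2=|\xi|^2|\beta|^2$ with $|\beta|^2\ge0$. By continuity
the same holds for null $\xi$. Since exterior products are affine along
$f+\ell\,v\,\xi$ with slopes of this form, we obtain
\begin{align}
 \cI''\le0\,,\qquad(\rho^2)''\le0\,,\qquad(|\Theta|^2)''\le0\,.
\end{align}
Then $(\cI^p)''=p\,\cI^{p-1}\cI''+p(p-1)\,\cI^{p-2}\cI'^2\le0$ as well. The
$\bar\rho_r$ are components of $z$ and are held fixed. It follows that
$Q\le F_0''$, which is negative by Eq.\ \eq{Fpp}.

\head{Condition (S):}
A spatial variation $\delta f^A_i=Y^A_i$ leaves $u^\mu$ and $m$ unchanged.
Every term of Eq.\ \eq{split} is then a function of the minors of $f^A_i$.
The second variation of a minor is a null form. Up to a null form, the
second variation of each term is therefore its Hessian in the minors,
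evaluated on their first variations.

The terms $F_0$ and $\rho^2$ are convex in $\rho=\det(f^a_i)$ and give
non-negative contributions. The last term gives $\kappa_3Y^0_iY^0_i$. The
term $\cI^p$ is proportional to $|\cof(f^a_i)|^{2p}$, whose Hessian in the
cofactor matrix is positive definite because $2p>1$. Finally, for a
$D\times D$ matrix $f$ and $X\equiv\delta f\,f^{-1}$ one has
$\delta\cof f=(\tr X-X^{\sf T})\cof f$. For $D\ge2$ this vanishes only if
$X=0$. The sum is thus positive definite, and we arrive at the following:

\head{\bf Result 2}
If the function $F_0$ of Eq.\ \eq{F0} is regular on $\Omega$, the free
energy \eq{L0} is admissible.
\medskip

Note that the hypothesis does not involve the strains. It can be met
whenever the equation of state has the following property:
\begin{itemize}
\item[(E)] For some $p\in(1/2,1]$ and some positive constants $\kappa$ and
 $\kappa'$, the function $F-\kappa\rho^\Gamma+\kappa'm^2/2$ is regular on
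 $\Omega$.
\end{itemize}
Since the inequalities \eq{regular} are strict, \emph{property} (E)
\emph{holds automatically if $\Omega$ is contained in a compact set on which
$F$ is regular}. One simply takes $\kappa$ and $\kappa'$ small. It can also
hold on unbounded sets. For example, for $D=3$, $p=1$ and
$F=C\rho^{4/3}-\chi m^2/2$ with positive constants $C$ and $\chi$, it holds
on the whole half plane $\rho>0$.

\subsection{Arbitrary linear coefficients}
\label{sec:arbitrary}

The moduli \eq{moduli} are special. Suppose now that (E) holds, and that we
are given arbitrary linear coefficients satisfying Eq.\ \eq{lincausal} on
$\Omega$. We have two free energies at our disposal. One is $L_0$, which is
admissible. The other is
\begin{align}
 L_1\equiv F+G\,\ve_{\mu\nu}\ve^{\mu\nu}+\tfrac12\lambda\,\ve_\mu\ve^\mu
 +\tfrac12\,y^{\sf T}\bg\,y\,,
\end{align}
which has the prescribed moduli and satisfies (C) and (S) at $E=0$ by Sec.\
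\ref{sec:zero}. We interpolate between them as
\begin{align}
 L=L_0+\Psi\,(L_1-L_0)\,,\qquad
 \Psi\equiv\sum_{j\ge1}\varphi_j(\rho,m)\,\psi\big(\delta_j\ln|E|\big)\,.
\label{glue}
\end{align}
Here $|E|^2=\ve_{\mu\nu}\ve^{\mu\nu}+\ve_\mu\ve^\mu+y^{\sf T}y$ in some
fixed units, and $\{\varphi_j\}$ is a locally finite partition of unity on
$\Omega$ with compact supports. The smooth function $\psi$ takes values in
$[0,1]$, and equals $1$ on $(-\infty,-2]$ and $0$ on $[-1,\infty)$. Thus
$L=L_1$ near $E=0$ and $L=L_0$ for large strains.

With an ordinary cutoff, the derivatives of $\Psi$ would change the Hessian
of $L$ by a finite amount. With the logarithmic cutoff, a standard device in
analysis, they carry a factor $\delta_j$, because $L_1-L_0=O(|E|^2)$. The
Hessian of $L$ is then close to a convex combination of those of $L_0$ and
$L_1$, and the conditions (C) and (S) are open and convex. We carry out the
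estimates in Appendix \ref{app:glue}, where we show that $L$ is admissible
for sufficiently small $\delta_j$.

For the relaxation we take the Onsager form
\begin{align}
 \cR=\Big(\frac{1}{2G\ts}\frac{\partial L}{\partial\ve^{\mu\nu}}\,,\ \
 \frac{1}{\lambda\tau_\sigma}\frac{\partial L}{\partial\ve^\mu}\,,\ \
 \bg^{-1}\bZ\,\bg^{-1}\frac{\partial L}{\partial y}\Big)\,.
\end{align}
It has the expansion \eq{Rlin}. By (T) we have $L_E\ne0$ for $E\ne0$, and
hence $L_E\cdot\cR>0$. Conversely, we saw in Sec.\ \ref{sec:zero} that Eq.\
\eq{lincausal} is necessary for admissibility. Combining this with Result 1,
we reach our main conclusion:

\head{\bf Result 3}
Let the equation of state be regular on $\Omega$, with $T>0$ and with
property (E); the latter is automatic on a compact range of states. Let
$G$, $\lambda$, $\ts$, $\tau_\sigma$, $\bg$ and $\bZ$ be arbitrary smooth
functions on $\Omega$, with the positivity stated in Sec.\ \ref{sec:linear}.
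An admissible material with this equation of state and these linear
coefficients exists if and only if the linear inequalities \eq{lincausal}
hold on $\Omega$. Its equations conserve energy, momentum and particle
number, obey the second law exactly, and are symmetric hyperbolic and causal
for all values of the strains.
\medskip

In particular, consider a nondegenerate member of the hyperbolic family of
\cite{FS}, with $c_{\rm shear}<1$ and $v_+<1$ at a given equilibrium. The
coefficients \eq{dictionary} satisfy Eq.\ \eq{lincausal} on a neighborhood
of that equilibrium. The member is therefore the linearization of a theory
that is causal for all strains.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Materials without diffusion}
\label{sec:nodiff}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

In this section we consider fluids with only shear and bulk viscosity, which
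is the setting of \cite{Cordeiro}. Property (E) can then be verified on the
entire state space for standard equations of state.

\subsection{General equations of state}

We drop $f^0$, $b_a$ and $\ve_\mu$, and let $A$ run from $1$ to $D$. For a
fluid with conserved particle number we set $\rho=n$, and add the specific
entropy $\varsigma=s/n$ to the scalars $z$, where it takes the place of $m$.
The functions $F(\rho,\varsigma)$ and $L(\rho,\varsigma,E)$ are now energy
densities, and
\begin{align}
 T=L_\varsigma/\rho\,,\qquad[\dot\rho]_{\rm irr}=0\,,\qquad
 \rho\,\dot\varsigma=\Sigma\,.
\end{align}
For a neutral fluid we drop $\varsigma$ too, and set $\rho=s$, $T=L_\rho$
and $[\dot\rho]_{\rm irr}=\Sigma$.

In both cases $(\partial L/\partial z)\cdot\dot z=0$, so that energy is
conserved by Eq.\ \eq{identity}, and $\nabla_\mu(su^\mu)=\Sigma$. The
variable $\varsigma$ does not change under variations of $f$. The arguments
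of Secs.\ \ref{sec:hyp} and \ref{sec:completion} therefore apply with the
terms containing $m$, $\chi$, $\lambda$ and $\kappa_3$ deleted. Regularity
now means $w=\rho F_\rho>0$ and $0<\cs^2=\rho^2F_{\rho\rho}/w<1$. Results
1--3 hold, with Eq.\ \eq{lincausal} reduced to the single inequality
$\Delta>0$. For $M=1$ it reads
\begin{align}
 \cs^2+\frac{\zeta}{w\tau_{\rm b}}+\frac{2(D-1)}{D}\frac{\eta}{w\ts}<1
 \qquad(\tau_{\rm b}\equiv\zeta/\Kb)\,,
\label{IScausal}
\end{align}
which is the linear causality condition of the Israel-Stewart theory.

Subtracting $\kappa\rho^\Gamma$ from $F$ lowers $w\cs^2$ by
$\kappa\Gamma(\Gamma-1)\rho^\Gamma$, and lowers $w(1-\cs^2)$ by
$\kappa\Gamma(2-\Gamma)\rho^\Gamma$. Property (E) requires that both remain
positive. Taking $\Gamma=1$, which is allowed for all $D\ge2$, we see that
(E) holds if
\begin{align}
 \inf_\Omega\,(1-\cs^2)\,\frac wn>0\,.
\end{align}
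This is satisfied at all densities and temperatures by an ideal gas of
massive particles. It is also satisfied by
$F=m_0(\varsigma)\,n+k(\varsigma)\,n^{\gamma_{\rm ad}}$ with
$1<\gamma_{\rm ad}\le2$, $k>0$ and $\inf m_0>0$, which includes the
polytropes of \cite{Gavassino}. For a neutral fluid in $D=3$ we take
$\Gamma=4/3$, and find that (E) holds if $s/T^3$ is bounded and $\cs^2$
stays away from $0$ and $1$. For all these fluids, any positive functions
$\eta$, $\zeta$, $\ts$ and $\tau_{\rm b}$ that obey Eq.\ \eq{IScausal} are
realized by a theory that is causal on the entire state space.

\subsection{Conformal fluids}

As an example in which no interpolation is needed, we consider a neutral
fluid in $D=3$ with $F=Cs^{4/3}$. We take $p=1$, $M=0$, $\kappa_1=\kappa C$
and $\cR=\ve/\ts$, where $\ts(s)>0$ is arbitrary. In terms of the positive
definite, unimodular tensor $\mathsf C\equiv\exp(2\ve)$, the theory
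is\footnote{%
The part of $e$ that contains $\tr\mathsf C$ is the stiff ultrarigid solid
of Karlovini and Samuelsson \cite{KS}. Unimodular strain tensors with such
an energy are familiar in nonrelativistic rheology \cite{Leonov}.}
\begin{gather}
 e=Cs^{4/3}\Big(1-\kappa+\frac\kappa3\tr\mathsf C\Big)\,,\qquad
 T^{\mu\nu}=e\,u^\mu u^\nu+\frac e3\,h^{\mu\nu}
 -\frac{2\kappa}{3}\,Cs^{4/3}\,\mathsf C^{\langle\mu\nu\rangle}\,,\nn\\
 \nabla_\mu T^{\mu\nu}=0\,,\qquad
 h^\mu_{~\alpha}h^\nu_{~\beta}\,\Lie_u\mathsf C^{\alpha\beta}
 =-\frac23\,(\tr K)\,\mathsf C^{\mu\nu}-\frac1\ts\,(\mathsf C\ln\mathsf C)^{\mu\nu}\,.
\label{conformal}
\end{gather}
It has nine fields, as does the conformal Israel-Stewart theory. The
temperature is $T=4e/(3s)$, and
\begin{align}
 \nabla_\mu(su^\mu)=\frac{\kappa Cs^{4/3}}{3T\ts}\,
 \tr(\mathsf C\ln\mathsf C)\ge0\,.
\end{align}

Equation \eq{moduli} gives $G=\kappa w/2$, that is, $\kappa=2\eta/(w\ts)$
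with $w$ the equilibrium enthalpy density. The function
$F_0=(1-\kappa)Cs^{4/3}$ is regular for $\kappa<1$, while
$\Delta=2w(1-\kappa)/3$. We thus find that Eqs.\ \eq{conformal} are
symmetric hyperbolic and strictly causal in \emph{every} state if and only
if
\begin{align}
 \ts>\frac{2\eta}{w}\,,
\end{align}
which is just the linear bound. As an illustration, let $\mathsf C_i$ be the
eigenvalues of $\mathsf C$, and consider waves along the first principal
axis. The longitudinal wave and the wave polarized along the second axis
have the speeds
\begin{align}
 c_\parallel^2=\frac{\frac23(1-\kappa)+\kappa(\mathsf C_2+\mathsf C_3)}
 {2(1-\kappa)+\kappa(\mathsf C_2+\mathsf C_3)}\,,\qquad
 c_\perp^2=\frac{\kappa\,\mathsf C_1}{2(1-\kappa)+\kappa(\mathsf C_1+\mathsf C_3)}\,,
\end{align}
which lie between $0$ and $1$ for all $\mathsf C_i>0$. The values
$\eta/s=1/(4\pi)$ and $\ts=(2-\ln2)/(2\pi T)$ of strongly coupled
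$\mathcal N=4$ super Yang-Mills theory \cite{Baier} correspond to
$\kappa=1/(2-\ln2)\simeq0.77$, which is in the allowed range.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Conclusion and discussions}
\label{sec:conclusion}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

In this paper we have formulated relativistic viscoelastic fluid mechanics
for finite strains, with an exact second law. We reduced symmetric
hyperbolicity and causality to two convex conditions on the free energy, and
found free energies that satisfy them for all strains. We then showed that,
for equations of state with property (E), nonlinear causality imposes no
condition on the transport coefficients beyond the linear ones.

This does not conflict with the bounds of \cite{BDHNR,Cordeiro}. Those
bounds test a given set of nonlinear equations, whereas we have used the
freedom to choose the nonlinear terms. Our terms need not agree with those
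derived from kinetic theory or holography. Moreover, the range of strains in
which the interpolated free energy \eq{glue} is quadratic may be small. The
explicit models \eq{L0} and \eq{conformal} do not involve the interpolation
and should be better suited to applications.

Some questions remain open. With diffusion, we have verified (E) for general
equations of state only on compact ranges, and we do not know the optimal
condition on unbounded ones. We have not treated luminal linear theories or
viscous-heat couplings. Our results concern classical solutions on a given
spacetime, and do not exclude the formation of shocks. It would be
interesting to study weak solutions and the coupling to gravity, and to turn
the long time limit \eq{NS} into a convergence theorem.

\appendix

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Initial value problem}
\label{app:ivp}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

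In this appendix we work in Minkowski spacetime, with an admissible $L$. We
use the following theorem \cite{Kato,Majda}. Consider a quasilinear
symmetric hyperbolic system with smooth coefficients on an open set $\cO$,
and a constant solution $\Phi_*$. Suppose that the initial data take values
in a compact subset of $\cO$ and differ from $\Phi_*$ by an element of the
Sobolev space $H^k(\mathbb R^D)$, with an integer $k>D/2+1$. Then there is a
unique solution with $\Phi-\Phi_*\in C([0,t_*);H^k)$, and it depends
continuously on the data. If the maximal time $t_*$ is finite, then either
$\partial\Phi$ is unbounded or $\Phi$ leaves every compact subset of $\cO$.

We take $k>D/2+2$. Let the initial values of $(u^\mu,\rho,m,E)$ differ from
a constant equilibrium by an element of $H^k$, with $(\rho,m)$ in a compact
subset of $\Omega$. The strains may be arbitrarily large. In Cartesian
components we set, at $t=0$,
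\begin{align}
 f^a_i=\delta^a_i\,,\qquad f^0_i=0\,,\qquad f^a_t=-u^a/u^t\,,\qquad f^0_t=m/u^t\,,
\end{align}
and determine $z$ from Eqs.\ \eq{strain1}--\eq{strain3}. The pullback of
$\rmd f^A$ to the initial slice vanishes. Together with $i_u\rmd f^A=0$,
this gives $\rmd f^A=0$ at $t=0$. Result 1 and the theorem then provide a
local $C^2$ solution of Eqs.\ \eq{A}--\eq{B3}.

Conversely, given a $C^2$ solution of Eqs.\ \eq{A}--\eq{B3}, we solve
$\dot X^a=0$ and $\dot X^0=m$ with $X^a=x^a$ and $X^0=0$ at $t=0$, and put
$f^A=\rmd X^A$. With $z$ defined as above, this is a $C^1$ solution of the
system \eq{system} with the same data. The solution is therefore also unique
in terms of the physical variables.

Finally, suppose that $t_*<\infty$, that $\partial\Phi$ and $\partial u$ are
bounded, and that $(\rho,m)$ stays in a compact subset of $\Omega$. Then
$\Phi$, $u^\mu$ and $K_{\mu\nu}$ are bounded. The equation
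$\dot h^{ab}=-2K^{\mu\nu}f^a_\mu f^b_\nu$ keeps $h^{ab}$ uniformly positive
definite. The same is true of $\barh_{ab}$, because it is bounded and
$\det\barh_{ab}=\rho^2/\det h^{ab}$. Thus $\Phi$ stays in a compact subset
of $\cO$, which contradicts the theorem. A solution can therefore end only
through a blow-up of first derivatives, or by reaching the edge of the
domain of the equation of state.

In the cases of Sec.\ \ref{sec:nodiff}, let $\Omega$ contain all $\rho>0$
and all $\varsigma$ above some value. Then the second possibility is
excluded. Indeed, $\dot\rho\ge-\rho\tr K$ and $\dot\varsigma\ge0$ give lower
bounds, and the boundedness of $\Phi$ gives upper bounds.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Admissibility of the interpolated free energy}
\label{app:glue}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

In this appendix we prove that the free energy \eq{glue} is admissible for
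suitable $\delta_j\in(0,1]$. We write $\Omega_j$ for the support of
$\varphi_j$, $\psi_j\equiv\psi(\delta_j\ln|E|)$ and
$L_{\rm d}\equiv L_1-L_0$. We denote by $[L]$ the list of first and second
derivatives of $L$ with respect to $(\rho,m,E)$. Each $\Omega_j$ meets only
finitely many others.

By Sec.\ \ref{sec:conditions}, the three conditions (C), (S) and $T>0$ are
convex in $[L]$ and open in $([L],\rho,m,E)$. At $E=0$ they hold for $[L_0]$
and $[L_1]$, and hence for their convex combinations. Both $L_0$ and $L_1$
have positive definite Hessians in $E$ there. By compactness, for each $i$
there is $R_i\in(0,1]$ such that the following hold for
$(\rho,m)\in\Omega_i$ and $|E|\le R_i$:
\begin{itemize}
\item[(a)] Every list within distance $R_i$ of a convex combination of
 $[L_0]$ and $[L_1]$ satisfies (C), (S) and $T>0$.
\item[(b)] Both $E\cdot(L_0)_E$ and $E\cdot(L_1)_E$ are at least
 $2R_i|E|^2$.
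\end{itemize}

On $\Omega_j\times\{|E|\le1\}$, the function $L_{\rm d}$ and its derivatives
with respect to $(\rho,m)$ are $O(|E|^2)$, and its first derivatives with
respect to $E$ are $O(|E|)$. On the support of $\psi_j$ we have
\begin{align}
 |E|\le{\rm e}^{-1/\delta_j}\le\delta_j\,,\qquad
 |\partial_E\psi_j|\le\frac{c\,\delta_j}{|E|}\,,\qquad
 |\partial_E^2\psi_j|\le\frac{c\,\delta_j}{|E|^2}\,,
\end{align}
with a fixed constant $c$. Consider the terms of
$[\varphi_j\psi_jL_{\rm d}]$ in which a derivative falls on
$\varphi_j\psi_j$. If one falls on $\psi_j$, the term carries a factor
$\delta_j$, and the negative powers of $|E|$ are canceled by $L_{\rm d}$ or
its first derivative. Otherwise the term is $O(|E|)$, and hence
$O(\delta_j)$. There are thus constants $C_j$, independent of $\delta_j$,
such that
\begin{align}
 \big|[\varphi_j\psi_jL_{\rm d}]-\varphi_j\psi_j[L_{\rm d}]\big|\le C_j\delta_j\,,
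 \qquad
 \big|\varphi_jL_{\rm d}\,E\cdot\partial_E\psi_j\big|\le C_j\delta_j|E|^2\,.
\end{align}
We now choose $\delta_j\le R_j$ so small that $C_j\delta_j\le2^{-j}R_i$ for
every $i$ with $\Omega_i\cap\Omega_j\ne\emptyset$.

At a point outside the supports of all the $\varphi_i\psi_i$, the function
$L$ agrees with $L_0$ in a neighborhood, and there is nothing to prove. At a
point in the support of some $\varphi_i\psi_i$, we have
$(\rho,m)\in\Omega_i$ and $|E|\le R_i$. Summing over $j$ and using (b), we
obtain
\begin{align}
 \big|[L]-(1-\Psi)[L_0]-\Psi[L_1]\big|\le R_i\,,\qquad
 E\cdot L_E\ge R_i|E|^2\,.
\end{align}
Since $0\le\Psi\le1$, the first inequality and (a) give (C), (S) and $T>0$.
The second inequality, together with $L=L_1$ near $E=0$, gives the rest of
(T). Hence $L$ is admissible.

\end{document}
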